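\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\b{\beta}
\def\D{\Delta}
\def\e{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[]{Total positivity and regular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of He and Lusztig which determines the cells of the totally nonnegative monoid $G_{\ge 0}$ consisting of regular, or of regular semisimple, elements. The main step is to maximize a continuous function on a compact set of conjugating elements. The Gantmacher--Krein theorem for reductive groups, on which the original proof rests, is not assumed and comes out as a special case.
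\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex connected reductive group with a pinning, and let $G_{\ge0}$ be its totally nonnegative monoid, as defined by Lusztig \cite{Lu94}. This monoid is a disjoint union of cells $G_{w_1,w_2,>0}$, where $w_1,w_2$ run over the Weyl group. The largest cell is the totally positive part $G_{>0}$. We are concerned with the position of the cells relative to the regular elements of $G$.

In \cite[Theorem 5.6]{Lu94}, Lusztig extended a theorem of Gantmacher and Krein \cite{GK} on matrices by proving that

(a) every element of $G_{>0}$ is regular semisimple.

His proof combines Perron's theorem with the positivity of canonical bases. Guichard and Wienhard \cite{GW} recently gave a proof which relies instead on the theory of positive configurations of flags.

In \cite[Theorem 2.1]{HL}, He and Lusztig treated all the cells. They proved that each cell has a regular semisimple element and that

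(b) $G_{w_1,w_2,>0}$ consists of regular semisimple elements exactly when both $w_1$ and $w_2$ have full support;

(c) for almost simple $G$, it consists of regular elements exactly when at least one of $w_1,w_2$ has full support.

Their proof, the only one known to us, starts from (a) and from the results of \cite[\S 8]{Lu94} on fixed points in the totally nonnegative flag manifold. These are extended to oscillatory elements and applied in Levi subgroups. For (c) one needs in addition a lemma on root systems and a dimension count in one direction, and an induction on the Weyl group in the other.

In this paper we prove the theorem without any of these ingredients. Besides the basic structure theory of $G$, we use only the elementary factorizations of \cite[\S2]{Lu94} and Steinberg's description of regular unipotent elements. There are two arguments. First, the closure of every cell contains the positive part of the torus. Perturbing a suitable point of the torus gives the existence statement and the necessity of the conditions in (b) and (c). Second, given $g\in G_{\ge0}$, we consider the totally nonnegative lower unipotent elements $u$ with $u\inv gu\in G_{\ge0}$. If $w_1$ has full support they form a compact set, and a largest one conjugates $g$ to an upper triangular element with dominant torus part. This gives the sufficiency in (c), from which the sufficiency in (b), and hence (a), follows in a few lines.

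The following ideas are borrowed. Proving regularity by reaching this triangular form is the plan of \cite[\S 2.10]{HL}, and the last step in the proof of Proposition \ref{prop:max} is a variant of the rank one computation in \cite[Lemma 2.5]{HL}. The extremal argument is in the spirit of Wielandt's proof \cite{Wi} of the Perron--Frobenius theorem, and conjugating by the lower unipotent factor is Rutishauser's LR transformation \cite{Ru}. Lower bounds for highest weight matrix coefficients occur in the proof that $G_{\ge0}$ is closed \cite[Theorem 4.3]{Lu94}; Bao \cite[Theorem 3.13]{Ba} obtains such a bound without canonical bases.

\section{Total positivity and the Gauss decomposition}

\subsection{The monoid and its cells}\label{sec:cells}
Write the pinning as $(B^+,B^-,T,x_i,y_i;i\in I)$. We assume $I\ne\emptyset$, since there is nothing to prove for a torus. Let $U^\pm$ be the unipotent radical of $B^\pm$, $W$ the Weyl group, $\Phi\supset\Phi^+$ the sets of roots and of positive roots, and $\a_i$, $\a_i^\vee$ the simple roots and coroots. For $J\subset I$, let $P_J^\pm\supset B^\pm$ be the parabolic subgroups whose common Levi subgroup $L_J$ has the root system $\Phi_J$ spanned by $\{\a_j;j\in J\}$. Topological terms refer to the classical topology.

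For $t\in T$, $a,b\ge0$ and $i\ne j$ we have
\begin{equation}\label{eq:rel}
\begin{gathered}
tx_i(a)=x_i(\a_i(t)a)t,\qquad ty_i(b)=y_i(\a_i(t)\inv b)t,\qquad x_i(a)y_j(b)=y_j(b)x_i(a),\\
x_i(a)y_i(b)=y_i\Big(\frac b{1+ab}\Big)\,\a_i^\vee(1+ab)\,x_i\Big(\frac a{1+ab}\Big).
\end{gathered}
\end{equation}

Let $T_{>0}$ be the identity component of $T(\BR)$. Let $U^+_{\ge0}$ (resp.\ $U^-_{\ge0}$) be the monoid generated by the $x_i(a)$ (resp.\ $y_i(a)$) with $a\ge0$. Together, $T_{>0}$ and $U^\pm_{\ge0}$ generate the monoid $G_{\ge0}$. If $(i_1,\dots,i_n)$ is a reduced word for $w\in W$, put $\supp(w)=\{i_1,\dots,i_n\}$ and let $U^+_{w,>0}$ be the set of products $x_{i_1}(a_1)\cdots x_{i_n}(a_n)$ with all $a_k>0$. Define $U^-_{w,>0}$ in the same way from the $y_i$. By \cite[2.3, 2.7, 2.8, 2.11]{Lu94} (see also \cite[\S2.5]{Lu19}), these sets do not depend on the word, and
\begin{gather*}
U^\pm_{\ge0}=\bigsqcup_{w\in W}U^\pm_{w,>0},\qquad G_{\ge0}=U^-_{\ge0}T_{>0}U^+_{\ge0},\\
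G_{w_1,w_2,>0}:=U^+_{w_1,>0}T_{>0}U^-_{w_2,>0}=U^-_{w_2,>0}T_{>0}U^+_{w_1,>0}.
\end{gather*}
We quote nothing else about total positivity.

For $g\in U^-TU^+$ we write $g=g_-g_0g_+$ with $g_\pm\in U^\pm$ and $g_0\in T$. The three factors are unique and depend continuously on $g$.

Let $\Psi$ be the involutive antiautomorphism of $G$ which fixes $T$ pointwise and exchanges $x_i(a)$ with $y_i(a)$. It maps $G_{w_1,w_2,>0}$ onto $G_{w_2\inv,w_1\inv,>0}$.

\subsection{Sums of parameters}\label{sec:sums}
Let $\chi_i:U^+\to\BC$ be the homomorphism with $\chi_i(x_j(a))=\delta_{ij}a$. For $v\in U^+_{w,>0}$ we have $\chi_i(v)>0$ if $i\in\supp(w)$, and $\chi_i(v)=0$ otherwise.

Let $\sigma:U^-\to\BC$ be the homomorphism with $\sigma(y_j(a))=a$ for all $j$. It is continuous, and it is positive on $U^-_{\ge0}-\{1\}$. We note that

(a) {\it for each $C\ge0$ the set $\{u\in U^-_{\ge0};\sigma(u)\le C\}$ is compact; consequently $U^-_{\ge0}$ is closed in $U^-$.}

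Indeed, this set is the union, over the finitely many reduced words, of the images of the simplices $\{a_k\ge0,\ \sum a_k\le C\}$ under the maps $(a_k)\mapsto y_{i_1}(a_1)\cdots y_{i_n}(a_n)$. (Compare \cite[\S4]{Lu94}.)

\subsection{A commutation lemma}
The last relation in \eqref{eq:rel} extends as follows.

\begin{lemma}\label{lem:comm}
Let $v\in U^+_{\ge0}$, $j\in I$, $b\ge0$ and $c=1+b\chi_j(v)$. Then
$$v\,y_j(b)=y_j(b/c)\,\a_j^\vee(c)\,v',$$
where $v'\in U^+_{\ge0}$ and $\chi_i(v')\ge c^{-2}\chi_i(v)$ for all $i\in I$.
\end{lemma}

\begin{proof}
We use induction on the number of factors of $v$, the case $v=1$ being clear. Let $v=x_k(a)v_1$, and let $c_1,v_1'$ be given by the lemma for $v_1$. Then $c=c_1+\delta_{jk}ab\ge c_1\ge1$. By \eqref{eq:rel},
$$x_k(a)\,y_j(b/c_1)\,\a_j^\vee(c_1)=y_j(b/c)\,\a_j^\vee(c)\,x_k(a'),$$
where $a'=a/(cc_1)$ if $k=j$, and $a'=a\,c_1^{-\langle\a_j^\vee,\a_k\rangle}\ge a$ if $k\ne j$. In both cases $a'\ge c^{-2}a$, so $v'=x_k(a')v_1'$ has the required properties.
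\end{proof}

\subsection{A matrix coefficient}\label{sec:coeff}
Let $\lambda$ be the sum of the positive roots, so that $\lambda(\a_j^\vee(c))=c^2$ for all $j$. For $g\in G_{\ge0}$ put
$$\D(g)=\lambda(g_0)>0,\qquad m(g)=\D(g)\min_{i\in I}\chi_i(g_+)\ge0.$$
Let $V$ be the irreducible $G$-module of highest weight $\lambda$ and $\eta$ a highest weight vector. Let $\xi$ be the linear form on $V$ which is $1$ on $\eta$ and $0$ on the other weight spaces. Then $\D(g)=\xi(g\eta)$.

\begin{lemma}\label{lem:growth}
For $g,h\in G_{\ge0}$ and $u\in U^-_{\ge0}$ we have
$$m(gu)\ge m(g),\qquad \D(gu)\ge\D(g)+m(g)\sigma(u),\qquad \D(gh)\ge\D(g)\D(h).$$
\end{lemma}

\begin{proof}
Suppose first that $u=y_j(b)$, and apply Lemma \ref{lem:comm} to $v=g_+$. We get $(gu)_+=v'$ and $\D(gu)=c^2\D(g)$. Hence $m(gu)\ge m(g)$ and $\D(gu)\ge c\D(g)\ge\D(g)+m(g)b$. The first two inequalities follow by induction on the number of factors of $u$. Finally, $\D(gh)=\D(gh_-)\D(h)\ge\D(g)\D(h)$.
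\end{proof}

\section{Regularity of the cells}

\subsection{The main theorem}\label{sec:main}
An element $g\in G$ is {\it regular} if its centralizer has the least possible dimension, namely $\dim T$. The dimension of the centralizer is that of the fixed space of $\Ad(g)$. The regular semisimple elements form an open set, and $t\in T$ is regular if and only if $\b(t)\ne1$ for all $\b\in\Phi$. Steinberg \cite[\S3]{St} proved that

(a) {\it an element $v\in U^+$ is regular if $\chi_i(v)\ne0$ for all $i\in I$.}

The rest of the paper proves the following result.

\begin{theorem}[He--Lusztig]\label{main}
Let $w_1,w_2\in W$ have supports $J_1,J_2$.

(1) Some element of $G_{w_1,w_2,>0}$ is regular semisimple.

(2) All elements of $G_{w_1,w_2,>0}$ are regular semisimple if and only if $J_1=J_2=I$.

(3) For almost simple $G$, all elements of $G_{w_1,w_2,>0}$ are regular if and only if $J_1=I$ or $J_2=I$.
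\end{theorem}

Since $\Psi$ preserves regularity and semisimplicity, we are free to interchange the roles of $J_1$ and $J_2$.

\subsection{Proof of (1) and of the ``only if'' parts}
Fix reduced words for $w_1$ and $w_2$. For $\e>0$ let $v_\e\in U^+_{w_1,>0}$ and $u_\e\in U^-_{w_2,>0}$ be the products with all parameters equal to $\e$. For any $t\in T_{>0}$, the element $u_\e tv_\e$ lies in $G_{w_1,w_2,>0}$ and tends to $t$ as $\e\to0$. The logarithm identifies $T_{>0}$ with a real vector space, in which the kernels of the positive roots are distinct hyperplanes. Choose $t$ outside these hyperplanes. Then $t$ is regular semisimple, and so is $u_\e tv_\e$ for small $\e$. This proves (1).

Suppose now that $J_2\ne I$. Choose $\theta\in\Phi^+-\Phi_{J_2}$, taking the highest root if $G$ is almost simple. Choose $t\in T_{>0}$ with $\theta(t)=1$ and $\b(t)\ne1$ for all roots $\b\ne\pm\theta$. We show that

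(a) {\it every neighbourhood $\Omega$ of $t$ in $G$ contains an element of $G_{w_1,w_2,>0}$ which is not regular semisimple.}

The cell consists of real points of $P=P^+_{J_2}$. Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $P$, and put $f(p)=\det(1-\Ad(p)|_{\mathfrak n})$ for $p\in P$. This is a class function on $P$ which is real on real points, and
$$f(t')=\prod_{\b\in\Phi^+-\Phi_{J_2}}(1-\b(t'))\qquad\text{for }t'\in T.$$
Every semisimple element of $P$ is conjugate in $P$ to an element of $T$. Hence $f$ does not vanish at any element of $P$ which is regular semisimple in $G$.

Let $N$ be a connected neighbourhood of $t$ in $T_{>0}$ such that $u_\e Nv_\e\subset\Omega$ for all small $\e$. Exactly one factor of the product above vanishes at $t$, and it changes sign there. So $f$ takes both signs on $N$, and therefore on $u_\e Nv_\e$ when $\e$ is small. Thus $f$ has a zero on the connected set $u_\e Nv_\e$. This proves (a), and with it the ``only if'' part of (2).

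Suppose moreover that $G$ is almost simple and $J_1\ne I$. The cell lies in the group $Q=P^-_{J_1}\cap P^+_{J_2}\supset T$. The roots of $Q$ belong to $\Phi_{J_1}\cup\Phi_{J_2}$. They differ from $\pm\theta$, because the highest root involves every simple root. Hence $\Ad(t\inv)-1$ is invertible on $\Lie Q/\Lie T$, which means that the map
$$Q\times T\to Q,\qquad (q,t')\mapsto qt'q\inv$$
is a submersion at $(1,t)$. So all elements of $Q$ near $t$ are semisimple. By (a), the cell contains a semisimple element which is not regular. This proves the ``only if'' part of (3).
\qed

\subsection{Conjugating into the Borel subgroup}
Both ``if'' parts come from the next result.

\begin{proposition}\label{prop:max}
Let $g\in G_{w_1,w_2,>0}$ with $\supp(w_1)=I$. There exists $u\in U^-_{\ge0}$ such that $u\inv gu=tv$, where $t\in T_{>0}$ and $v\in U^+_{\ge0}$ satisfy $\a_i(t)\ge1$ and $\chi_i(v)>0$ for all $i\in I$.
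\end{proposition}

\begin{proof}
The hypothesis says that $m(g)>0$. Put
$$X=\{u\in U^-_{\ge0};\ u\inv gu\in G_{\ge0}\}.$$
This set contains $1$. We show that it is compact.

For $u\in U^-_{\ge0}$ we have $gu\in G_{\ge0}$, and $u\inv gu$ has the same factors in $T$ and $U^+$ as $gu$. So $u\in X$ if and only if $u\inv(gu)_-\in U^-_{\ge0}$. By \S\ref{sec:sums}(a), $X$ is closed. Let $\|g\|$ be the operator norm of $g$ for some norm on the module $V$ of \S\ref{sec:coeff}. For $u\in X$ and $n\ge1$, Lemma \ref{lem:growth} gives
$$\big(m(g)\sigma(u)\big)^n\le\D(gu)^n=\D(u\inv gu)^n\le\D(u\inv g^nu)=\xi(u\inv g^nu\eta)\le C_u\|g\|^n,$$
with $C_u$ independent of $n$. Taking $n$-th roots and letting $n\to\infty$, we get $\sigma(u)\le\|g\|/m(g)$. By \S\ref{sec:sums}(a), $X$ is compact.

Choose $u\in X$ with $\sigma(u)$ maximal, and put $h=u\inv gu\in G_{\ge0}$. Then

(a) {\it the only $z\in U^-_{\ge0}$ with $z\inv hz\in G_{\ge0}$ is $z=1$.}

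Indeed, for such $z$ we have $uz\in X$ and $\sigma(uz)=\sigma(u)+\sigma(z)$, so $\sigma(z)=0$.

Since $h_-\inv hh_-=h_0h_+h_-\in G_{\ge0}$, (a) shows that $h_-=1$. Thus $h=tv$ with $t\in T_{>0}$ and $v\in U^+_{\ge0}$. We have $m(h)=m(gu)\ge m(g)>0$, so $\chi_i(v)>0$ for all $i$. Finally, for $i\in I$ and $b>0$, Lemma \ref{lem:comm} gives
$$y_i(b)\inv\,tv\,y_i(b)=y_i\Big(\frac b{c\,\a_i(t)}-b\Big)\,t\,\a_i^\vee(c)\,v',\qquad c=1+b\chi_i(v),\quad v'\in U^+_{\ge0}.$$
If $\a_i(t)<1$, then $c\,\a_i(t)<1$ for small $b$, and this element lies in $G_{\ge0}$. That contradicts (a). Hence $\a_i(t)\ge1$.
\end{proof}

\subsection{Proof of the ``if'' part of (3)}\label{sec:if3}
Here $G$ need not be almost simple. We may assume that $J_1=I$, and it suffices to show that the element $tv$ of Proposition \ref{prop:max} is regular.

Let $J=\{i\in I;\a_i(t)=1\}$. Since $\a_i(t)>1$ for $i\notin J$, we have $\b(t)\ne1$ for all $\b\in\Phi-\Phi_J$. Let $\mathfrak n_J\subset\mathfrak p_J\subset\mathfrak g$ be the Lie algebras of the unipotent radical of $P^+_J$, of $P^+_J$ and of $G$. The eigenvalues of $\Ad(tv)$ on $\mathfrak n_J$ and on $\mathfrak g/\mathfrak p_J$ are these numbers $\b(t)$. Hence the fixed space of $\Ad(tv)$ in $\mathfrak g$ lies in $\mathfrak p_J$ and injects into the fixed space in $\mathfrak p_J/\mathfrak n_J=\Lie L_J$.

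On this quotient $t$ acts trivially, and $v$ acts through its projection $\bar v\in L_J\cap U^+$. For $i\in J$ we have $\chi_i(\bar v)=\chi_i(v)>0$, so $\bar v$ is regular in $L_J$ by \S\ref{sec:main}(a). Therefore the fixed space of $\Ad(tv)$ has dimension at most $\dim T$, and $tv$ is regular.
\qed

\subsection{Proof of the ``if'' part of (2)}
Let $J_1=J_2=I$ and $g\in G_{w_1,w_2,>0}$. By \S\ref{sec:if3}, $g$ is regular. Applying Proposition \ref{prop:max} to $g$ and to $\Psi(g)$, we find $u\in U^-_{\ge0}$ and $u'\in U^+_{\ge0}$ with
$$u\inv gu\in B^+,\qquad u'g(u')\inv\in B^-.$$
The element $k=u'u$ lies in $G_{\ge0}$, so it factors as $k_-k_0k_+$. Put
$$p=k_+u\inv=(k_-k_0)\inv u'.$$
The first expression for $p$ shows that $pgp\inv\in B^+$, and the second that $pgp\inv\in B^-$. Hence $pgp\inv\in T$, and $g$ is semisimple. This completes the proof of Theorem \ref{main}.
\qed

\end{document}
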